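\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{\bf The Stable Range of the Odeco Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robeva conjectured that certain quadrics generate the prime ideal of the variety of orthogonally decomposable (odeco) symmetric tensors of order $d$ in $n$ variables. The conjecture is known to be false. We prove that it is nevertheless true in all degrees up to $n-(d-2)\sqrt{n/2}$. This is asymptotically optimal for $d\geq4$, and optimal up to a constant factor for $d=3$. For even $n\geq6$ and large $d$ we find the exact degree of the first missing equation. We also show that every nilpotent zero of the quadrics is a limit of odeco tensors in more variables.
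\end{abstract}

\section{Introduction}

Real symmetric matrices can be diagonalized in a common orthonormal basis exactly when they commute. A similar system of quadrics, found by Robeva \cite{R}, decides whether a real symmetric tensor has the form
\begin{equation}\label{odeco}
T=\lambda_1v_1^{\otimes d}+\cdots+\lambda_nv_n^{\otimes d},\qquad v_1,\dots,v_n\text{ orthonormal};
\end{equation}
see \cite{BDHR}. Such tensors are called {\em odeco}. Robeva conjectured that her quadrics generate all polynomial relations among the entries of an odeco tensor. However, the quadrics have complex zeros that are not limits of odeco tensors \cite{K,BDS}. This leaves two questions.

\bigskip
\noindent\textbf{Question 1.} \textit{Up to which degree do the quadrics generate all equations of odeco tensors?}

\bigskip
\noindent\textbf{Question 2.} \textit{How are their extra zeros related to odeco tensors?}
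\bigskip

Throughout, $d\geq3$ and $V=\C^n$ carries the standard bilinear form. The {\em odeco variety} $Y_n\subset S^dV$ is the Zariski closure of the real odeco tensors. It contains the complex tensors \eqref{odeco}, since the real orthogonal group is Zariski dense in $O(n)=O(n,\C)$. Let $R=\C[S^dV]$, let $P\subset R$ be the prime ideal of $Y_n$, and let $I\subset P$ be the ideal generated by Robeva's quadrics. Question 1 asks for the number
$$\kappa(n,d)=\inf\{k: I_k\neq P_k\}.$$

In Section \ref{sec:ideal} we show that $\kappa(n,d)$ grows linearly in $n$, and that $\kappa(n,d)=n+O(\sqrt n)$ for each fixed $d\geq4$. This is Theorem \ref{main}, our main result. Section \ref{sec:zeros} treats Question 2. As an application, every finite local Gorenstein algebra becomes smoothable after a connected sum with a quadric of large rank. We first recall the quadrics, the earlier work, and a theorem from invariant theory.

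\subsection{The quadrics}

Write $S*S'$ for the contraction of the last index of $S$ with the first index of $S'$. Robeva's quadrics say that $T*T$ is symmetric in all its $2d-2$ indices. For $a\geq1$ put
$$\mu_a=T*T*\cdots*T\quad(a\text{ factors}),\qquad \delta(a)=(d-2)a+2.$$
The tensor $\mu_a$ has order $\delta(a)$ and entries in $R_a$, and $\mu_a*\mu_b=\mu_{a+b}$. At the tensor \eqref{odeco} its value is $\sum_i\lambda_i^av_i^{\otimes\delta(a)}$.

\begin{lemma}\label{chain}
Each $\mu_a$ is symmetric modulo $I$.
\end{lemma}
\begin{proof}
This holds for $a\leq2$. Suppose it holds for some $a\geq2$. Then, modulo $I$, the tensor $\mu_{a+1}=\mu_a*T=T*\mu_a$ is symmetric in its first $\delta(a)-1$ indices and in its last $\delta(a)-1$ indices. These two sets cover all indices and share $\delta(a)-d\geq1$ of them. So their permutations generate the full symmetric group.
\end{proof}

\subsection{Earlier work}

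Robeva \cite{R} proved $I=P$ for $n=2$ and checked two further cases by computer. Boralevi, Draisma, Horobe\c{t} and Robeva \cite{BDHR} showed that the real zeros of $I$ are odeco. Koiran \cite{K} found that the conjecture fails over $\C$ for large $n$.

The work closest to ours is by Biaggi, Draisma and Seynnaeve \cite{BDS}, who treat $d=3$. They prove $I_2=P_2$, give a counterexample for $n\geq12$, and relate the zeros of $I$ to Gorenstein algebras. In our notation they obtain $3\leq\kappa(n,3)<\infty$ for $n\geq12$.

Our proof passes through the ideal of $p$ pairwise orthogonal vectors in $\C^n$. It was studied by Conca and Welker \cite{CW}, and Casabella and Sammartano \cite{CS} give criteria for it to be prime. Primality requires $p$ to be at most about $n/2$. That range is enough for part 2 of Theorem \ref{main}. To reach degrees close to $n$ we must work where this ideal is far from prime.

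\subsection{Koszul homology of inner products}

Let $B=B_{n,p}$ be the ring of polynomials in $p$ vectors $v_1,\dots,v_p\in\C^n$. It is graded by $\mathbb Z^p$. The irreducible representations $[\nu]$ of $O(n)$ are indexed by partitions $\nu$ with $\nu'_1+\nu'_2\leq n$, where $\nu'$ is the sequence of column lengths. If $[\nu]$ occurs in the graded piece $B_\gamma$, then $|\nu|\leq\gamma_1+\cdots+\gamma_p$.

Let $\mathcal W$ be the Coxeter group of type $D_\infty$. It acts on sequences, and its Coxeter generators are the adjacent transpositions and the map $(x_1,x_2,x_3,\dots)\mapsto(-x_2,-x_1,x_3,\dots)$. Put $\rho=(-\frac n2,-\frac n2-1,-\frac n2-2,\dots)$. We use the following part of a theorem of Sam, Snowden and Weyman, which goes back to work of Enright.

\begin{theorem}[Section 4, \cite{SSW}]\label{ssw}
Suppose that $[\nu]$ occurs in the $i$-th Koszul homology of the sequence $(v_a\cdot v_b)_{1\leq a\leq b\leq p}$ on $B_{n,p}$. Then there are a partition $\lambda$ with at most $p$ parts and an element $w\in\mathcal W$ of length $i$ such that $w(\lambda'+\rho)=\nu'+\rho$.
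\end{theorem}

\section{The Ideal of the Odeco Variety}\label{sec:ideal}

This section is devoted to the following answer to Question 1.

\begin{theorem}\label{main}
Let $d\geq3$.
\begin{enumerate}
\item We have $I_k=P_k$ whenever $k+(d-2)\sqrt{k/2}\leq n$. In particular,
$$\kappa(n,d)>n-(d-2)\sqrt{n/2}.$$
\item If $n\geq6$, then $\kappa(n,d)\geq\big\lceil\frac12\big(n+1+\sqrt{4n+1}\big)\big\rceil$ for every $d$.
\item If $n\geq6$ is even, equality holds in part 2 for all sufficiently large $d$. If $n=s(s-1)$ with $s\geq4$ even, it holds for all $d\geq s-1$, and the value is $\binom{s+1}2$.
\item If $d\geq4$ and $n\geq8$, then $\kappa(n,d)\leq n+1$. If $n\geq12$, then $\kappa(n,3)\leq372n$.
\end{enumerate}
\end{theorem}

\begin{example}
For quartics in $200$ variables, every equation of degree at most $180$ is a consequence of the quadrics, and some equation of degree $201$ is not.
\end{example}

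\begin{example}
Taking $s=4$ gives $\kappa(12,3)=10$. The equation constructed below comes from an $SL_6$-invariant of degree $10$ of cubics in six variables. By \cite{J}, this invariant defines the Iliev--Ranestad divisor. Thus no equation of smaller degree can detect the counterexample of \cite{BDS}.
\end{example}

\begin{remark}
For fixed $d$ and large $n$ we do not determine $\kappa(n,d)$ exactly. For $d=3$ we do not know whether $\kappa(n,3)/n$ tends to $1$.
\end{remark}

The lower bounds are proved in two stages. First we show that, in suitable multidegrees, the relations $v_i\cdot v_j=0$ generate all equations of orthonormal frames. Then we filter the dual of $(R/I)_k$ by means of the tensors $\mu_a$, and apply this result to each layer. The upper bounds come last.

\subsection{Orthogonal frames in small multidegree}

For $z\geq1$ let $r(z)$ be the least positive integer $r$ with $\binom r2\geq z$. Note that $r(z)>\sqrt{2z}$.

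\begin{lemma}\label{vanish}
Let $n=p+h$ with $p,h\geq1$, and let $r=r(p)$. In the situation of Theorem \ref{ssw}, if $i\geq p$, then
$$p\geq h+2r-2\qquad\text{and}\qquad|\nu|\geq r(h+r-1).$$
\end{lemma}
\begin{proof}
Put $x=\lambda'+\rho$ and $y=\nu'+\rho$. Both sequences are strictly decreasing, and $y_1+y_2<0$. So $y$ lies in the fundamental chamber of $\mathcal W$. We have $|y_1|<|y_2|<\cdots$, and $y_t<0$ for $t\geq2$. The length of $w$ is the number of reflecting hyperplanes that separate $x$ from $y$. Hence
$$i=\#\{a<b:x_a+x_b>0\}.$$
Every pair counted here satisfies $|x_b|<x_a\leq x_1$. The absolute values of the entries of $x$ are a permutation of those of $y$. Since $i\geq1$, it follows that $x_1=|y_t|$ for some $t\geq2$. Exactly $t$ entries of $x$ have absolute value at most $x_1$. Therefore $p\leq i\leq\binom t2$, and so $t\geq r$. Moreover,
$$\tfrac n2+t-1-\nu'_t=|y_t|=x_1\leq p-\tfrac n2.$$
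Thus the first $t$ columns of $\nu$ all have length at least $h+t-1$. This gives the bound on $|\nu|$. The bound on $p$ follows from $\nu'_1+\nu'_2\leq p+h$.
\end{proof}

\begin{definition}
Let $h\geq1$. A multidegree $\delta\in\mathbb Z_{\geq0}^p$ is {\em $h$-small} if every nonempty set $Z\subseteq[p]$ satisfies at least one of the following, where $z=|Z|$ and $r=r(z)$:
$$\mathrm{(S1)}\quad z<h+2r-2,\qquad\qquad\mathrm{(S2)}\quad\sum_{i\in Z}\delta_i<r(h+r-1).$$
\end{definition}

Deleting entries preserves $h$-smallness. Let $K=K_{n,p}$ be the Koszul complex over $B_{n,p}$ of the products $v_i\cdot v_j$ with $i<j$. Let $A=A_{n,p}=H_0(K)$ be the quotient of $B$ by these products. Put $c_i=v_i\cdot v_i$ and $c_J=\prod_{j\in J}c_j$.

\begin{lemma}\label{frames}
Let $n=p+h$ with $h\geq1$, and let $\delta$ be $h$-small. Then $H_q(K)_\delta=0$ for all $q\geq1$, and the map $A_\delta\to A[c_{[p]}^{-1}]$ is injective.
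\end{lemma}
\begin{proof}
We fix $h$ and use induction on $p$. The case $p=0$ is trivial.

\medskip
\textit{We first invert some of the $c_j$.} Let $J\subseteq[p]$ be nonempty. Let $W_J\subset V^J$ be the variety of tuples of pairwise orthogonal, nonisotropic vectors. Such tuples are linearly independent. Hence the products $v_i\cdot v_j$ with $i<j$ in $J$ cut out $W_J$ transversally in the open set $c_J\neq0$, and their Koszul complex resolves $\C[W_J]$ there.

Consider the part of $K[c_J^{-1}]$ that has degree $\delta'=(\delta_i)_{i\notin J}$ in the vectors outside $J$, and arbitrary degree in the others. It is quasi-isomorphic to a complex of vector bundles of finite rank on $W_J$, coming from the Koszul complex of the remaining products. This complex is equivariant under $O(n)\times(\C^*)^J$, which acts transitively on $W_J$. So its homology sheaves are vector bundles, and they can be computed fiber by fiber.

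At a point of $W_J$, the products $v_i\cdot v_j$ with $i\notin J$ and $j\in J$ are independent linear forms. They confine the $v_i$ to a nondegenerate subspace of dimension $n-|J|$. The fiber is therefore quasi-isomorphic to $(K_{n-|J|,\,p-|J|})_{\delta'}$. By induction,
\begin{equation}\label{loc1}
H_q(K)[c_J^{-1}]_\delta=0\qquad\text{for }q\geq1\text{ and }J\neq\emptyset.
\end{equation}
Now let $J=\{j\}$, and suppose that $f\in A[c_j^{-1}]_\delta$ is killed by a power of $c_{[p]}$. By induction, its value in every fiber is zero. Being a section of a vector bundle on a reduced variety, $f$ is zero. Thus
\begin{equation}\label{loc2}
A[c_j^{-1}]_\delta\to A[c_{[p]}^{-1}]\quad\text{is injective for each }j.
\end{equation}

\medskip
\textit{Next we express what is left as the cohomology of one complex.} Let $\check C$ be the extended \v Cech complex of $c_1,\dots,c_p$, so that $\check C^s=\bigoplus_{|J|=s}B[c_J^{-1}]$ for $0\leq s\leq p$. Let $L$ be the total complex of $K\otimes_B\check C$, with $K_q\otimes\check C^s$ in cohomological degree $s-q$. Take homology along $K$ first. By \eqref{loc1}, in multidegree $\delta$ the resulting spectral sequence is concentrated in the row $q=0$ and the column $s=0$. Its $m$-th differential sends position $(s,q)$ to $(s+m,q+m-1)$. So the only nonzero differentials are the first ones along the row $q=0$. Therefore
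\begin{equation}\label{ident}
H^{-q}(L)_\delta=H_q(K)_\delta\quad(q\geq1),\qquad H^0(L)_\delta=\ker\Big(A_\delta\to\bigoplus_jA[c_j^{-1}]\Big).
\end{equation}
By \eqref{loc2}, it suffices to show that these spaces vanish. They are subquotients of $K_\delta$. Hence they contain only representations $[\nu]$ with $|\nu|\leq\sum_i\delta_i$. We fix such a $\nu$.

\medskip
\textit{Finally we bound a projective dimension.} Let $G$ be the polynomial ring in variables $g_{ab}$, $a\leq b$, acting on $B$ by $g_{ab}=v_a\cdot v_b$. The isotypic component $B^{[\nu]}$ is a graded $G$-module. The space $\operatorname{Tor}^G_i(B^{[\nu]},\C)$ is the $[\nu]$-component of the Koszul homology in Theorem \ref{ssw}. By Lemma \ref{vanish} and smallness for $Z=[p]$, it vanishes for $i\geq p$. So $B^{[\nu]}$ has a free resolution $F$ over $G$ of length at most $p-1$.

It follows that $K^{[\nu]}$ is quasi-isomorphic, over $G$, to $F\otimes_G\overline G$, where
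$$\overline G=G/(g_{ab}:a<b)=\C[g_{11},\dots,g_{pp}].$$
The extended \v Cech complex of $\overline G$ on its $p$ variables has cohomology only in degree $p$. Hence $L^{[\nu]}$ has cohomology only in degrees at least $p-(p-1)=1$. So the spaces \eqref{ident} vanish.
\end{proof}

Let $\mathcal H_\delta\subseteq S^{\delta_1}V\otimes\cdots\otimes S^{\delta_p}V$ be the space of tensors killed by every contraction between two different factors.

\begin{lemma}\label{span}
If $p<n$ and $\delta$ is $(n-p)$-small, then $\mathcal H_\delta$ is spanned by the tensors $v_1^{\otimes\delta_1}\otimes\cdots\otimes v_p^{\otimes\delta_p}$ with $v_1,\dots,v_p\in V$ orthonormal.
\end{lemma}
\begin{proof}
The space $B_\delta$ is dual to $\bigotimes_iS^{\delta_i}V$, and multiplication by $v_i\cdot v_j$ is the transpose of contraction. So $\mathcal H_\delta=A_\delta^*$. Suppose that $f\in A_\delta$ vanishes on all orthonormal tuples. By homogeneity it vanishes on $W_{[p]}$. It is thus zero in $A[c_{[p]}^{-1}]=\C[W_{[p]}]$, and $f=0$ by Lemma \ref{frames}.
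\end{proof}

\subsection{From frames to tensors}

For a sequence $a=(a_1,\dots,a_p)$ of positive integers, put $\delta(a)=(\delta(a_1),\dots,\delta(a_p))$. Let $\Aut(a)$ be the group of permutations of $[p]$ that fix $a$.

\begin{lemma}\label{reduce}
Let $k<n$. Suppose that $\delta(a)$ is $(n-p)$-small for every $p$ and every partition $a$ of $k$ into $p$ parts. Then $I_k=P_k$.
\end{lemma}
\begin{proof}
Let $\theta$ be a linear functional on $R_k$ that vanishes on $I_k$. We must show that it vanishes on $P_k$. For a partition $a$ of $k$, apply $\theta$ entrywise to define
$$\theta_a=\theta(\mu_{a_1}\otimes\cdots\otimes\mu_{a_p}).$$
By Lemma \ref{chain}, this tensor lies in $\bigotimes_iS^{\delta(a_i)}V$. It is invariant under $\Aut(a)$. The tensor $\theta_{(1,\dots,1)}$ determines $\theta$.

For a partition $a$ with $p$ parts and an orthonormal tuple $v=(v_1,\dots,v_p)$, define a functional on $R_k$ by
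$$\eta^{a,v}(f)=\text{the coefficient of }\lambda_1^{a_1}\cdots\lambda_p^{a_p}\text{ in }f\Big(\sum_{i=1}^p\lambda_iv_i^{\otimes d}\Big).$$
It vanishes on $P_k$. If $b$ is a partition of $k$ with $q$ parts, then
$$(\eta^{a,v})_b=\sum_\phi v_{\phi(1)}^{\otimes\delta(b_1)}\otimes\cdots\otimes v_{\phi(q)}^{\otimes\delta(b_q)},$$
where $\phi$ runs over the maps $[q]\to[p]$ with $\sum_{\phi(j)=i}b_j=a_i$ for all $i$. These maps are surjective. So for $q\leq p$ the sum is zero unless $b=a$, and in that case $\phi$ runs over $\Aut(a)$.

Suppose now that $\theta_b=0$ for all $b$ with fewer than $p$ parts. This is vacuous for $p=1$. Let $a$ have $p$ parts. Since $\mu_{a_i}*\mu_{a_j}=\mu_{a_i+a_j}$, contracting two factors of $\theta_a$ gives, up to the order of the factors, a tensor $\theta_b$ where $b$ has $p-1$ parts. Hence $\theta_a\in\mathcal H_{\delta(a)}$. By Lemma \ref{span}, it is a finite sum
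$$\theta_a=\sum_v\gamma_{a,v}\,v_1^{\otimes\delta(a_1)}\otimes\cdots\otimes v_p^{\otimes\delta(a_p)}$$
over orthonormal tuples. Replace $\theta$ by
$$\theta-\sum_{a\text{ with }p\text{ parts}}\frac1{|\Aut(a)|}\sum_v\gamma_{a,v}\,\eta^{a,v}.$$
This does not change its restriction to $P_k$, and now $\theta_b=0$ for all $b$ with at most $p$ parts. After the step $p=k$ the functional is zero. So the original $\theta$ vanishes on $P_k$.
\end{proof}

\begin{remark}
The proof also describes the coordinate ring. Under the same hypothesis,
$$(R/P)_k^*\cong\bigoplus_{a\vdash k}\big(\mathcal H_{\delta(a)}\big)^{\Aut(a)}$$
as representations of $O(n)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
We check the hypothesis of Lemma \ref{reduce}. Let $a$ be a partition of $k\geq1$ with $p$ parts. Put $e=k-p$ and $h=n-p=(n-k)+e$. Let $Z\subseteq[p]$ have size $z\geq1$, and let $r=r(z)$. Since $\sum_{i\in Z}a_i\leq z+e$, we have
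\begin{equation}\label{sum}
\sum_{i\in Z}\delta(a_i)\leq2z+(d-2)z+(d-2)e.
\end{equation}

In part 1 we have $n-k\geq(d-2)\sqrt{z/2}>0$. There are two cases.

\underline{Case 1:} $r\geq d-2$. Then $2z\leq r(r-1)$ and $(d-2)e\leq re$. Also $(d-2)z<r(n-k)$, because $r>\sqrt{2z}$. So \eqref{sum} gives (S2).

\underline{Case 2:} $r<d-2$. Then $z<r\sqrt{z/2}<(d-2)\sqrt{z/2}\leq h$, which gives (S1).

In part 2, let $2k<n+1+\sqrt{4n+1}$. Since $n\geq6$, this implies $k<n$. Suppose that (S1) fails. With $s=r-1$ we then have $z\geq n-k+2s$. From $z\leq k$ we get $s\leq\sigma$, where $\sigma=k-n/2$. From $z\leq\binom{s+1}2$ we get $s(s-3)\geq2(n-k)>0$. Hence $s>3$ and
$$\sigma(\sigma-3)\geq s(s-3)\geq2(n-k)=n-2\sigma.$$
So $\sigma(\sigma-1)\geq n$, which contradicts the bound on $k$.
\end{proof}

\subsection{Equations beyond the quadrics}

If $U'\subset V$ is isotropic, then every $T\in S^dU'$ has $T*T=0$, and so it is a zero of $I$. These zeros appear in \cite{BDS}. We use them to test whether an equation lies in $I$.

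\begin{proof}[Proof of Theorem \ref{main}, part 3]
Let $n=2m$. Write $V=U\oplus U'$ with $U$ and $U'$ isotropic, and let $\pi:V\to U'\cong\C^m$ be the projection. The bound in part 2 equals $k=m+s$, where $s$ is the least positive integer with $s(s-1)\geq n$. In particular, $k\leq\binom{s+1}2$.

It suffices to find a nonzero symmetric polynomial $F(u_1,\dots,u_k)$, homogeneous of degree $d$ in each $u_i\in\C^m$, that vanishes
\begin{enumerate}
\item[(i)] when two arguments coincide, and
\item[(ii)] when $u_i=\pi(v_i)$ for orthonormal vectors $v_1,\dots,v_k$.
\end{enumerate}
Indeed, $F$ corresponds to a nonzero form $\Phi$ of degree $k$ on $S^dU'$ with
$$\Phi\Big(\sum_i\lambda_iu_i^{\otimes d}\Big)=\sum_{i_1,\dots,i_k}\lambda_{i_1}\cdots\lambda_{i_k}F(u_{i_1},\dots,u_{i_k}).$$
Then $\Phi\circ S^d\pi$ vanishes on $Y_n$ but not on $S^dU'$. So it lies in $P_k\setminus I_k$.

To construct $F$ we use the classical Gale transform \cite{EP}. If the $m\times k$ matrix $u=(u_1,\dots,u_k)$ has rank $m$, let $\Gamma\subset\C^k$ be its kernel, and let $\gamma_1,\dots,\gamma_k\in\Gamma^*$ be the coordinate functions. Let $\mathcal Z$ be the closed set of matrices $u$ for which either the rank is less than $m$, or $\gamma_1^2,\dots,\gamma_k^2$ are linearly dependent. It is stable under scaling the columns. It is a proper subset, because $k\leq\binom{s+1}2=\dim S^2\Gamma^*$.

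The set $\mathcal Z$ contains every tuple in (ii). For if $x\in\Gamma$, then $\sum_ix_iv_i$ lies in the isotropic space $U$, and so $\sum_ix_i^2=0$. Thus $\sum_i\gamma_i^2=0$.

Choose a nonzero multihomogeneous polynomial that vanishes on $\mathcal Z$. Multiply it by $\prod_{i<j}(u_{1i}u_{2j}-u_{2i}u_{1j})$, and take the product of the result over all permutations of the columns. This gives a suitable $F$ for some order $d_0$. Multiplying by powers of $\prod_iu_{1i}$ gives one for every $d\geq d_0$.

Now let $n=s(s-1)$ with $s\geq4$ even, so that $k=\binom{s+1}2$. We show that $d_0=s-1$ is possible. Choose a basis of $\Gamma$ and form $\det(\gamma_1^2,\dots,\gamma_k^2)$. This is an $SL_s$-invariant of degree $s(s+1)$. Hence it is a form of degree $s+1$ in the Pl\"ucker coordinates of $\Gamma$. Substituting the signed maximal minors of $u$ for these coordinates gives a nonzero polynomial $F(u)$ that vanishes on $\mathcal Z$.

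Replacing $u$ by $ug$, with $g\in GL_k$, acts on the Pl\"ucker vector by $\det(g)\bigwedge^sg^{-1}$. So $F$ has degree $(s+1)-2=s-1$ in each column. A transposition of columns multiplies $F$ by $(-1)^{s+1}\cdot(-1)=1$. Finally, suppose that $u$ has rank $m$ and $u_1=u_2$. Then $\gamma_3,\dots,\gamma_k$ vanish on $e_1-e_2\in\Gamma$. Their squares lie in a space of dimension $\binom s2<k-2$, so $F(u)=0$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 4]
Let $d\geq4$ and $n\geq8$. The flattening $S^2V^*\to S^{d-2}V$ of an odeco tensor has rank at most $n$. Let $U'$ be isotropic of dimension $m=\lfloor n/2\rfloor$. For a general $T\in S^dU'$ this flattening has rank $\binom{m+1}2\geq n+1$. So one of its minors lies in $P_{n+1}\setminus I_{n+1}$.

Let $d=3$. The case $n=12$ follows from part 3, so let $n>12$. Put $W=\C^{12}$. By the proof of part 3, there is a tensor $T_0\in S^3W$ with $T_0*T_0=0$ such that $T_0^{\otimes10}$ is not in the span of $\{S^{\otimes10}:S\in Y_{12}\}$. Take an $O(12)$-equivariant endomorphism of $W^{\otimes30}$ whose kernel is this span. Apply it to $T^{\otimes10}$, and pair the result with $y_1\otimes\cdots\otimes y_{30}$. We obtain an invariant $\Psi(T;y)$ that vanishes for all $T\in Y_{12}$ and all $y$. Fix $y_1,\dots,y_{30}\in W\subset V$ with $\Psi(T_0;y)\neq0$.

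By the first fundamental theorem for the orthogonal group, $\Psi$ is a linear combination of complete contractions, each along $30$ pairs of indices. For $T\in S^3V$ and a symmetric $n\times n$ matrix $\Pi$, let $\Psi(T,\Pi;y)$ be the same combination with every pair contracted through $\Pi$.

Let $x=\sum_{j>12}je_j$, and let $m_1,\dots,m_n$ be the eigenvalues of $M=T(x,\cdot,\cdot)$. For a $12$-element set $J\subset[n]$, let $\varrho_J$ be the resultant of
$$g_J(t)=\prod_{i\in J}(t-m_i)\qquad\text{and}\qquad\tilde g_J(t)=\prod_{i\notin J}(t-m_i).$$
Write $\varrho_J=\alpha g_J+\beta\tilde g_J$ with $\deg_t\beta<12$, and put $p_J=\beta\tilde g_J$. Both $\varrho_J$ and $p_J$ are forms of degree $12(n-12)$ in $t$ and the $m_i$. When $\varrho_J\neq0$, the matrix $p_J(M)/\varrho_J$ is the orthogonal projection onto the sum $W_J'$ of the generalized eigenspaces indexed by $J$. Define
$$f(T)=\sum_{|J|=12}\varrho_J\,\Psi\big(T,p_J(M);y\big).$$
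This expression is symmetric in the $m_i$. It is therefore a form in $T$, of degree $10+31\cdot12(n-12)\leq372n$.

If $T$ is a general odeco tensor, its restriction to each $W_J'$ is odeco, so $f(T)=0$. Now let $T=T_0+\sum_{j>12}e_j^{\otimes3}$, which is a zero of $I$. If $\varrho_J\neq0$, then either $W_J'=W$, or $W_J'$ is spanned by twelve of the $e_j$ with $j>12$. The terms of the second kind vanish, and the term of the first kind does not. Hence $f\in P\setminus I$.
\end{proof}

\section{The Extra Zeros of the Quadrics}\label{sec:zeros}

Call a zero $T$ of $I$ {\em nilpotent} if $\mu_a(T)=0$ for some $a$. The isotropic tensors above are nilpotent. For $d=3$, so is every zero outside $Y_n$ in the smallest dimension in which one exists \cite{BDS}.

By Theorem \ref{main}, no equation of a given degree separates $T\in S^d\C^n\subset S^d\C^N$ from $Y_N$ once $N$ is large. For nilpotent $T$ we now show that no equation does so at all.

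\begin{theorem}\label{pad}
Let $T\in S^d\C^n$ be a zero of $I$ with $\mu_{a+1}(T)=0$, where $a\geq1$. Put $D=\delta(a)$ and $N=\binom{n+D}D+1$. Then $T$, extended by zeros, lies in $Y_N$.
\end{theorem}

\begin{proof}
By a {\em network} we mean a connected graph with $b\geq1$ vertices of valence $d$, in which loops, multiple edges and open edges are allowed. If its first Betti number is $g$, it has $j=\delta(b)-2g$ open edges. Its value at $S\in S^d\C^N$ is a tensor in $V^{\otimes j}$. To obtain it, place $S$ at each vertex, contract along the closed edges, and project the open indices to $V=\C^n$.

\medskip
\textit{We first evaluate networks at $T$.} By Lemma \ref{chain} and induction, a tree with $b$ vertices has value $\mu_b(T)$. Let $M_x=T(x,\dots,x,\cdot,\cdot)$. Then $\mu_b(x,\dots,x,\cdot,\cdot)=M_x^b$. So $M_x$ is nilpotent, and the trace of $\mu_b(T)$ over any two indices is zero. Contracting along a spanning tree first, we see that every network with $g\geq1$ has value zero.

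\medskip
\textit{Next we approximate these values by odeco tensors.} For $0\leq j\leq D$ define $E_j\in S^jV$ as follows: $E_2$ is the identity matrix, $E_{\delta(b)}=\mu_b(T)$ for $1\leq b\leq a$, and all other $E_j$ are zero. Choose general points $p_1,\dots,p_N\in V$. Any $N-1$ of the vectors $(1,p_i,\dots,p_i^{\otimes D})$ form a basis of $\bigoplus_{j\leq D}S^jV$. So the system
$$\sum_{i=1}^Nw_i\,(tp_i)^{\otimes j}=E_j\qquad(0\leq j\leq D)$$
has a solution in which each $w_i$ is a polynomial in $1/t$ of degree at most $D$. The linear relation among the $N$ vectors has no zero coefficient. By adding a general multiple of $t^{-D}$ times this relation, we make all the degrees exactly $D$.

For small $t\neq0$ choose square roots, and put $u_i=\sqrt{w_i}\,tp_i$ and $\lambda_i=(\sqrt{w_i})^{2-d}$. The equation for $j=2$ says that the $n\times N$ matrix $(u_1,\dots,u_N)$ has orthonormal rows. Complete it to an orthogonal matrix with columns $v_1,\dots,v_N$, and let $S_t=\sum_i\lambda_iv_i^{\otimes d}\in Y_N$. The value of a network at $S_t$ is
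$$\sum_i\lambda_i^bu_i^{\otimes j}=\sum_iw_i^{1-g}(tp_i)^{\otimes j}.$$
If $g=0$ and $b\leq a$, this equals $\mu_b(T)$. In every other case it tends to zero as $t\to0$. For $g=0$ the reason is that $j>D$, for $g=1$ that $j\geq1$, and for $g\geq2$ that $w_i\to\infty$. Thus the value of every network at $S_t$ tends to its value at $T$.

\medskip
\textit{Finally we pass from invariants to tensors.} Let $H=O(V^\perp)\subset O(N)$. By the first fundamental theorem, the $H$-invariants of $S^d\C^N$ are generated by the entries of networks whose closed edges are contracted over $V^\perp$ only. The projection to $V^\perp$ is $\mathrm{Id}-\sum_{i\leq n}e_i\otimes e_i$. So these generators are polynomials in the network values considered above. Therefore the images of $S_t$ in the quotient $S^d\C^N/\!/H$ converge to the image of $T$.

Since $H$ is reductive and $Y_N$ is closed and $H$-stable, the image of $Y_N$ is closed. So some $S\in Y_N$ lies in the same fiber as $T$. The closure of $H\cdot S$ contains the unique closed orbit in that fiber. This orbit is the fixed point $T$, and hence $T\in Y_N$.
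\end{proof}

\begin{remark}
Nilpotency cannot be dropped. For $d=3$, the decomposition result of \cite{BDS} shows that the tensor of a nonsmoothable unital algebra stays outside $Y_N$ for all $N$.
\end{remark}

Recall that a finite algebra is {\em smoothable} if it is a limit of reduced algebras. Adding squares of new variables to the dual generator of a Gorenstein algebra was shown to preserve smoothability, in socle degree three, in \cite{CENR}. It turns out that enough squares always create smoothability.

\begin{corollary}
Let $(\mathcal A,\mathfrak m)$ be a finite local Gorenstein $\C$-algebra of dimension at least $3$, with socle $\C\sigma$. For all large $\ell$, the algebra
$$\mathcal A_\ell=\mathcal A[y_1,\dots,y_\ell]\big/\big(\mathfrak my_i,\ y_i^2-\sigma,\ y_iy_j\ (i\neq j)\big)$$
is smoothable.
\end{corollary}
\begin{proof}
We use the unitalization construction of \cite{BDS}. A zero $S\in S^3\C^N$ of the quadrics defines a commutative algebra $\mathcal A(S)=\C1\oplus\C^N\oplus\C\sigma$, in which
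$$xy=S(x,y,\cdot)+(x\cdot y)\sigma,\qquad x\sigma=\sigma^2=0\qquad(x,y\in\C^N).$$
Suppose that $S=\sum_i\lambda_iv_i^{\otimes3}$ is odeco with all $\lambda_i\neq0$. Then the elements $v_i/\lambda_i+\sigma/\lambda_i^2$ are orthogonal idempotents, and $\mathcal A(S)\cong\C^N\times\C[\sigma]/(\sigma^2)$. Smoothability is a closed condition, so $\mathcal A(S)$ is smoothable for all $S\in Y_N$.

Choose a functional $\varepsilon$ on $\mathcal A$ with $\varepsilon(1)=0$ and $\varepsilon(\sigma)=1$. The form $\varepsilon(xy)$ is nondegenerate on $V=\mathfrak m\cap\ker\varepsilon$. The tensor $T(x,y,z)=\varepsilon(xyz)$ is the structure tensor of the nilpotent algebra $\mathfrak m/\C\sigma$, so it is a nilpotent zero of $I$. If $S$ is its extension by zeros to $\C^{n+\ell}$, then $\mathcal A(S)=\mathcal A_\ell$. Theorem \ref{pad} and the inclusions $Y_N\subset Y_{N+1}$ finish the proof.
\end{proof}

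\end{document}
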